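\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tc}{{\rm TC}}
\newcommand{\lip}{{\rm Lip}}
\newcommand{\bl}{{\rm BL}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Large complemented copies of $\ell_1^n$ in transportation cost spaces on finite metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Main results: (a) Let $M$ be a metric space with $N$ points and let $N/2<n<N$. Then the transportation cost space on $M$ has a $D$-complemented subspace which is $D$-isomorphic to $\ell_1^n$, where $D=C\log\frac{N}{N-n}$ and $C$ is an absolute constant. In particular, the whole space is within Banach--Mazur distance $C\log N$ of $\ell_1^{N-1}$. (b) Examples showing that this order is optimal for all $N$ and $n$. This solves a problem of Dilworth, Kutzarova, and Ostrovskii.

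\section{Introduction}

We follow the terminology of Khan, Mim, and Ostrovskii \cite{KMO20}. All normed spaces are real and logarithms are natural. The letters $c$ and $C$ denote positive absolute constants, whose values may change from one occurrence to the next.

\begin{definition}
Let $(M,d)$ be a finite metric space. A {\it transportation problem} on $M$ is a function $f:M\to\R$ whose values add up to zero. Its {\it transportation cost} is
\[
\|f\|_{\tc}=\min\Big\{\sum_i a_id(x_i,y_i):\ f=\sum_i a_i(\1_{x_i}-\1_{y_i}),\ a_i\ge0\Big\},
\]
where $\1_x$ is the indicator of the point $x$. With this norm, the transportation problems form the {\it transportation cost space} $\tc(M)$, also called the Lipschitz-free or Arens--Eells space. Its dimension is $|M|-1$.
\end{definition}

The dual of $\tc(M)$ is the space of Lipschitz functions on $M$ modulo constants. If $M'\subset M$, then $\tc(M')$ is isometrically a subspace of $\tc(M)$. For any point $x_0$, the map $x\mapsto\1_x-\1_{x_0}$ embeds $M$ isometrically into $\tc(M)$. See \cite{Wea18} for these facts.

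A subspace is {\it $D$-complemented} if it is the range of a projection of norm at most $D$. Two spaces are {\it $D$-isomorphic} if their Banach--Mazur distance $d_{BM}$ is at most $D$.

\begin{definition}
For $1\le n<N$, let $\cD(N,n)$ be the infimum of the numbers $D$ such that, for every metric space $M$ with $N$ points, $\tc(M)$ has a $D$-complemented subspace which is $D$-isomorphic to $\ell_1^n$.
\end{definition}

Dilworth, Kutzarova, and Ostrovskii \cite[Theorem 3.1]{DKO20} proved that $\cD(N,n)\le2$ for $n\le N/2$. The main theorem of \cite{KMO20}, together with the remark following it, improves this to
\[
\cD(N,n)=1\qquad\text{for } n\le N/2.
\]
It also shows that, in general, there is no isometric copy of $\ell_1^n$ for larger $n$. Our main result determines the order of $\cD(N,n)$ in all the remaining cases.

\begin{theorem}\label{T:Main}
There are absolute constants $c,C>0$ such that, whenever $N/2<n<N$,
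\[
\max\Big\{\frac2{\sqrt3},\ c\log\frac N{N-n}\Big\}\le \cD(N,n)\le C\log\frac N{N-n}.
\]
The lower estimate remains true if the subspace is not required to be complemented.
\end{theorem}

Thus a copy of $\ell_1^n$ of dimension $(1-\varepsilon)N$ can always be found with constants $O(\log(1/\varepsilon))$, independently of $N$ and $M$. The case $n=N-1$ gives the following answer to \cite[Problem 3.8]{DKO20}, which asks how far a transportation cost space can be from the $\ell_1$ space of the same dimension.

\begin{corollary}\label{C:BM}
For $N\ge2$,
\[
c\log N\le\sup_{|M|=N}d_{BM}\big(\tc(M),\ell_1^{N-1}\big)\le C\log N.
\]
\end{corollary}

The closest earlier results concern connected unweighted graphs. For these, \cite[Corollary 3.5]{DKO20} provides a copy of dimension $(1-\varepsilon)N$ with constants $O(1/\varepsilon)$, and \cite[Proposition 3.9]{DKO20} bounds the distance to $\ell_1^{N-1}$ by $CN^{8/11}$. One can also apply estimates valid for all normed spaces, but these necessarily grow as a power of the dimension; see \cite{FNY26} for recent work on them. Logarithmic upper bounds were known for special families, such as expanders and diamond graphs \cite{DKO20} and Laakso graphs (Medina and Tresch \cite{MT25}). The lower estimate in Corollary \ref{C:BM} was observed in \cite{DKO20}. By \cite{GORY26}, it is also attained by the grids $\{1,\dots,m\}^k$, $k\ge2$.

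\begin{remark}
Random tree approximations \cite{Cha02,FRT04} show that $\tc(M)$ is $O(\log N)$-isomorphic to an $O(\log N)$-complemented subspace of $\ell_1$; see \cite{Sch23}. That embedding uses many more than $N-1$ coordinates and does not supply a basis of $\tc(M)$. Our proof does not use it.
\end{remark}

The question on isometric copies of $\ell_\infty^n$ raised in \cite{KMO20} has been answered by Haller \cite{Hal26}, and we do not discuss it here.
\medskip

The upper estimate is reduced in Section \ref{S:Upper} to two lemmas. The first, proved in Section \ref{S:Norm}, replaces the transportation cost norm, at a logarithmic loss, by a norm built from the resolvents of a random walk. The second, proved in Section \ref{S:Stable}, shows that every norm of this kind becomes uniformly isomorphic to an $\ell_1$ norm once a proportional number of coordinates is added. These extra coordinates are found inside $\tc(M)$ by iterating the half-dimensional construction of \cite{DKO20}. Section \ref{S:Lower} contains the examples. We make no attempt to optimize $C$.

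The use of heat flow and entropy in Section \ref{S:Norm} is adapted from the work of Gurel-Gurevich, Nachmias, and Sachdeva \cite{GNS26} on localization of electrical flows, which sharpened \cite{SRS18}. Multiresolution schemes based on Markov generators and hitting distributions appear in \cite{ACGM17}. Other borrowed arguments are credited where they are used.

\section{Proof of the upper estimate in Theorem \ref{T:Main}}\label{S:Upper}

Let $|M|=N$, $m=N-n$, and $k=\lceil N/m\rceil$. For a nonempty $O\subset M$, let $\lip_O(M)$ be the space of functions on $M$ vanishing on $O$, normed by the Lipschitz constant. It is the dual of $\tc(M)/\tc(O)$.

We take for $O$ a density net, as in \cite{CDG06}.

\begin{lemma}\label{L:Base}
There is $O\subset M$ with $|O|=m$ such that
\begin{equation}\label{E:Local}
\big|\{y\in M:\ d(x,y)<\tfrac12d(x,O)\}\big|\le k\qquad(x\in M\setminus O).
\end{equation}
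\end{lemma}

\begin{proof}
Let $\rho_0(x)$ be the least radius for which the closed ball $B_x$ centered at $x$ has at least $k$ points. Scan $M$ in nondecreasing order of $\rho_0$, and keep $x$ if $B_x$ is disjoint from the balls of the points already kept. At most $N/k\le m$ points are kept, and each $x$ is within distance $2\rho_0(x)$ of one of them. Any $m$-point set containing the kept points satisfies \eqref{E:Local}.
\end{proof}

Fix such a set $O$. It is enough to prove that
\begin{equation}\label{E:Goal}
d_{BM}\big(\tc(M)/\tc(O),\ell_1^n\big)\le C\log k.
\end{equation}
Indeed, let $q$ be the quotient map, and let $U:\tc(M)/\tc(O)\to\ell_1^n$ satisfy $\|U\|\le D$ and $\|U^{-1}\|\le1$. Lifting each $U^{-1}e_i$ to a vector of norm at most $1$, we get $B:\ell_1^n\to\tc(M)$ with $\|B\|\le1$ and $UqB=I$. The range of $B$ is $D$-isomorphic to $\ell_1^n$, and $BUq$ is a projection onto it of norm at most $D$. Finally, $\log k\le C\log(N/m)$ because $N/m>2$.

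The next lemma is a version of the argument of \cite[Theorem 3.1]{DKO20} which keeps track of the complement.

\begin{lemma}\label{L:Half}
For any finite metric space $M$ and nonempty $O\subset M$, there is a set $M'$ with $O\subset M'\subset M$ and $|M'\setminus O|\le\frac12|M\setminus O|$ such that $\lip_O(M)$ is $5$-isomorphic to $\lip_O(M')\oplus_\infty\ell_\infty^{|M\setminus M'|}$.
\end{lemma}

\begin{proof}
We may assume $M\ne O$. Properly color a minimum spanning tree of $M$ with two colors. Each point then has a nearest neighbor of the other color. Let $Z$ be the larger of the two color classes of $M\setminus O$, and put $M'=M\setminus Z$. Let $\pi:M\to M'$ fix $M'$ and send each $x\in Z$ to a nearest neighbor of the other color. Then $d(x,\pi x)\le d(x,y)$ whenever $y\ne x$, so $\pi$ is $3$-Lipschitz. The map
\[
\varphi\mapsto\Big(\varphi|_{M'},\ \Big(\frac{\varphi(x)-\varphi(\pi x)}{d(x,\pi x)}\Big)_{x\in Z}\Big)
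\]
has norm at most $1$. Its inverse $(\psi,a)\mapsto\psi\circ\pi+\sum_{x\in Z}a_xd(x,\pi x)\1_x$ has norm at most $3+2$.
\end{proof}

Applying Lemma \ref{L:Half} six times, we obtain $M'\supset O$ such that, with $V=M'\setminus O$,
\begin{equation}\label{E:Spare}
n-|V|\ge63|V|,\qquad
d_{BM}\big(\lip_O(M),\ \lip_O(M')\oplus_\infty\ell_\infty^{n-|V|}\big)\le5^6.
\end{equation}
If $V$ is empty, \eqref{E:Goal} follows. Assume that it is not.
\medskip

From now on, distributions of mass on $V$ are written as row vectors, and test functions and weights as column vectors. Absolute values of vectors and matrices, and inequalities between them, are understood entrywise.

Let $\Gamma=(V,E)$ be a graph whose edges have positive lengths $\ell_e$. Let $d_\Gamma$ be its path distance, which is infinite between different components. Orient the edges arbitrarily and define the row vectors
\[
a_x=\1_x\quad(x\in V),\qquad a_e=\frac{\1_x-\1_y}{\ell_e}\quad(e=xy\in E).
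\]
Put $\|\psi\|_{\bl}=\max_{i\in V\cup E}|a_i\psi|$, and let $\|f\|_\Gamma$ be the dual norm. The unit ball of $\|\cdot\|_\Gamma$ is the convex hull of the vectors $\pm a_i$. We write $X_\Gamma=(\R^V,\|\cdot\|_\Gamma)$.

\begin{lemma}\label{L:Graph}
There is such a graph on $V=M'\setminus O$ for which $X_\Gamma^*$ is $10$-isomorphic to $\lip_O(M')$ and, with $\lambda=\log(2k^6)$,
\begin{equation}\label{E:Growth}
\sum_{y\in V}e^{-\lambda d_\Gamma(x,y)}\le e^\lambda\qquad(x\in V).
\end{equation}
\end{lemma}

\begin{proof}
We use the familiar device of dividing by the distance to the base (compare \cite{AACD22}). Let $\rho(x)=d(x,O)$. Join distinct $x,y\in V$ by an edge if the number
\[
\ell_{xy}=\frac{d(x,y)}{\min\{\rho(x),\rho(y)\}}
\]
is less than $\frac12$, and take this number as its length.

For $\varphi\in\lip_O(M')$, put $\psi=\varphi/\rho$ on $V$. Let $x,y\in V$ with $\rho(x)\le\rho(y)$, and consider the identity
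\[
\varphi(x)-\varphi(y)=\rho(x)\big(\psi(x)-\psi(y)\big)+\psi(y)\big(\rho(x)-\rho(y)\big).
\]
If $\varphi$ is $1$-Lipschitz, then $|\psi|\le1$, and the identity gives $\|\psi\|_{\bl}\le2$. Conversely, suppose that $\|\psi\|_{\bl}\le1$. Then $|\varphi(x)-\varphi(y)|$ is at most $2d(x,y)$ if $xy$ is an edge, and at most $2\rho(x)+d(x,y)\le5d(x,y)$ otherwise. Since also $|\varphi|\le\rho$, the function $\varphi$ is $5$-Lipschitz on $M'$.

By \eqref{E:Local}, a vertex and its neighbors make up at most $k$ points. Along a path $x=x_0,x_1,\dots$ we have
\[
d(x_i,x_{i+1})\le\ell_{x_ix_{i+1}}\rho(x_i)\le\ell_{x_ix_{i+1}}\big(\rho(x)+d(x,x_i)\big).
\]
Induction gives $\rho(x)+d(x,y)\le e^{d_\Gamma(x,y)}\rho(x)$. Since $e^{1/3}<\frac32$, condition \eqref{E:Local} shows that $d_\Gamma$-balls of radius $\frac13$ have at most $k$ points.

A path of length at most $j\in\mathbb N$ can be cut greedily into at most $3j$ subpaths of length at most $\frac13$, separated by single edges. Hence balls of radius $j$ have at most $k^{6j}$ points. The sum in \eqref{E:Growth} is therefore at most $\sum_{j\ge1}k^{6j}e^{-\lambda(j-1)}=e^\lambda$.
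\end{proof}

Call a $V\times V$ matrix $A$ a {\it generator} if its off-diagonal entries are nonpositive and its row sums are positive. The Neumann series shows that a generator has a nonnegative inverse. Its principal submatrices, and the matrices $I+tA$ with $t>0$, are generators as well. Fix
\[
\eta=10^{-4},\qquad K=\eta^{-6}.
\]

\begin{definition}\label{D:Multi}
Let $A$ be a generator on $V$, and let $t_0>0$ satisfy $t_0A(x,x)\le\frac12$ for all $x$. Put $t_j=K^jt_0$ and $R_j=(I+t_jA)^{-1}$. Suppose that $r_0,\dots,r_J$ are strictly positive column vectors such that
\begin{itemize}
\item[(W1)] $t_jAr_j\ge-\eta r_j$ for $0\le j\le J$,
\item[(W2)] $r_j\le\eta Kr_{j-1}$ for $1\le j\le J$,
\item[(W3)] $R_jr_{j-1}\le\eta r_j$ for $1\le j\le J$.
\end{itemize}
Write $\|f\|_j=\sum_x|f(x)|r_j(x)$. We call
\[
\|f\|_*=\sum_{j=0}^J\|fR_j\|_j
\]
a {\it multiscale norm} on $\R^V$.
\end{definition}

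The map $f\mapsto fB$ has norm at most $b$ with respect to $\|\cdot\|_j$ exactly when $|B|r_j\le br_j$. We record two consequences of (W1):
\begin{equation}\label{E:Basic}
R_jr_j\le(1-\eta)^{-1}r_j\le 2r_j,\qquad\qquad \|f\|_0\le3\|fR_0\|_0.
\end{equation}
The first follows from $(I+t_jA)r_j\ge(1-\eta)r_j$. For the second, write $f=fR_0(I+t_0A)$ and note that
\[
|I+t_0A|r_0=2(I+t_0\,{\rm diag}A)r_0-(I+t_0A)r_0\le3r_0.
\]

The proof is completed by the following two lemmas.

\begin{lemma}\label{L:Norm}
If $\Gamma$ satisfies \eqref{E:Growth} with $\lambda\ge1$, then there is a multiscale norm such that
\[
c\|f\|_\Gamma\le\|f\|_*\le C\lambda\|f\|_\Gamma\qquad(f\in\R^V).
\]
\end{lemma}

\begin{lemma}\label{L:Stable}
For every multiscale norm on $\R^V$ there is an integer $0\le p\le63|V|$ such that $(\R^V,\|\cdot\|_*)\oplus_1\ell_1^p$ is $C$-isomorphic to $\ell_1^{|V|+p}$.
\end{lemma}

Indeed, by \eqref{E:Spare}, Lemma \ref{L:Graph}, and duality, $\tc(M)/\tc(O)$ is $C$-isomorphic to $X_\Gamma\oplus_1\ell_1^{n-|V|}$. By Lemma \ref{L:Norm}, the latter space is $C\lambda$-isomorphic to $(\R^V,\|\cdot\|_*)\oplus_1\ell_1^{n-|V|}$. Since $n-|V|\ge p$, Lemma \ref{L:Stable} shows that this space is $C$-isomorphic to $\ell_1^n$. This proves \eqref{E:Goal}.

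\section{Proof of Lemma \ref{L:Norm}}\label{S:Norm}

We first obtain the upper bound on average over the vectors $a_i$.

\begin{lemma}\label{L:Average}
To each strictly positive probability vector $w=(w_i)_{i\in V\cup E}$ one can assign a multiscale norm $\|\cdot\|_{*,w}$, depending continuously on $w$, so that
\[
\|f\|_\Gamma\le C\|f\|_{*,w}\quad(f\in\R^V),\qquad\qquad \sum_iw_i\|a_i\|_{*,w}\le C_0\lambda.
\]
Here $C_0$ is an absolute constant.
\end{lemma}

To deduce Lemma \ref{L:Norm}, we use the fixed point argument of Nash \cite{Nas51}. For an arbitrary probability vector $w$, let $\bar w$ be the average of $w$ and the uniform probability vector. Put
\[
\delta_i(w)=\max\{0,\ \|a_i\|_{*,\bar w}-2C_0\lambda\},\qquad\delta(w)=\sum_i\delta_i(w).
\]
By Brouwer's theorem, the map $w\mapsto\big((w_i+\delta_i(w))/(1+\delta(w))\big)_i$ has a fixed point $w$. At this point $\delta_i(w)=\delta(w)w_i$ for all $i$. If $\delta(w)>0$, then $\|a_i\|_{*,\bar w}>2C_0\lambda$ whenever $w_i>0$. This is impossible, because
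\[
\sum_iw_i\|a_i\|_{*,\bar w}\le2\sum_i\bar w_i\|a_i\|_{*,\bar w}\le2C_0\lambda.
\]
Hence $\|a_i\|_{*,\bar w}\le2C_0\lambda$ for all $i$, and Lemma \ref{L:Norm} follows by convexity.

\begin{proof}[Proof of Lemma \ref{L:Average}]
{\bf 1. The random walk.} Define a probability measure on $V$ by
\[
\mu(x)=w_x+\tfrac12\sum_{e\ni x}w_e.
\]
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\mu$ be the inner product and norm of $L_2(\mu)$. Put
\[
L\psi(x)=\frac1{\mu(x)}\sum_{y:\,xy\in E}\frac{w_{xy}}{\ell_{xy}^2}\big(\psi(x)-\psi(y)\big),\qquad
\cE(\varphi,\psi)=\sum_{e\in E}w_e(a_e\varphi)(a_e\psi).
\]
Then $\langle\varphi,L\psi\rangle=\cE(\varphi,\psi)$. The matrices $P_s=e^{-sL}$ are stochastic and satisfy $\mu(x)P_s(x,v)=\mu(v)P_s(v,x)$. Let $u_s^v=P_s(\cdot,v)$, so that $\langle u_s^v,1\rangle=\mu(v)$, and define
\[
g_s(v)=\frac1{\mu(v)}\sum_{e\in E}w_e|a_eu_s^v|.
\]
Since $\mu(v)(P_sL\psi)(v)=\cE(u_s^v,\psi)$, we have
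\begin{equation}\label{E:Speed}
|LP_s\psi|\le g_s\qquad\text{whenever } |a_e\psi|\le1\text{ for all }e\in E.
\end{equation}

{\bf 2. Entropy.} For $s>0$ the function $u_s^v$ is positive on the component of $v$ and vanishes elsewhere. Sums involving $\log u_s^v$ are taken over that component. The function
\[
\cH(s)=-\sum_{x,v}\mu(x)P_s(x,v)\log P_s(x,v)
\]
is continuous on $[0,\infty)$, with $\cH(0)=0$ and $\cH'(s)=\sum_v\cE(u_s^v,\log u_s^v)$ for $s>0$. We use the elementary inequality
\[
(\alpha-\beta)^2\le\tfrac12(\alpha+\beta)(\alpha-\beta)(\log\alpha-\log\beta)\qquad(\alpha,\beta>0).
\]
Together with the Cauchy--Schwarz inequality it gives, for $u=u_s^v$,
\[
\big(\mu(v)g_s(v)\big)^2\le\Big(\sum_{xy\in E}w_{xy}\frac{u(x)+u(y)}2\Big)\cE(u,\log u)\le\mu(v)\,\cE(u,\log u).
\]
Dividing by $\mu(v)$ and summing over $v$, we get
\begin{equation}\label{E:Fisher}
\|g_s\|_\mu^2\le\cH'(s).
\end{equation}

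We bound $\cH$ by comparing entropy with displacement, as in \cite{Nas58}. Apply \eqref{E:Speed} to the function equal to $d_\Gamma(x,\cdot)$ on the component of $x$ and to $0$ elsewhere. This yields $\sum_vP_s(x,v)d_\Gamma(x,v)\le\int_0^sg_\tau(x)\,d\tau$. By Jensen's inequality and \eqref{E:Growth},
\begin{align*}
-\sum_vP_s(x,v)\log P_s(x,v)&\le\log\sum_ve^{-\lambda d_\Gamma(x,v)}+\lambda\sum_vP_s(x,v)d_\Gamma(x,v)\\
&\le\lambda+\lambda\int_0^sg_\tau(x)\,d\tau.
\end{align*}
Averaging over $\mu$ and using \eqref{E:Fisher}, we obtain $\cH(s)\le\lambda+\lambda\sqrt{s\cH(s)}$. Hence $\cH(s)\le2\lambda+\lambda^2s$. Setting $\tilde g_s=e^{-\lambda s}(g_s+\lambda)$ and integrating by parts, we conclude that
\begin{equation}\label{E:Energy}
\int_0^\infty\|\tilde g_s\|_\mu^2\,ds\le\lambda+2\int_0^\infty e^{-2\lambda s}\cH'(s)\,ds
=\lambda+4\lambda\int_0^\infty e^{-2\lambda s}\cH(s)\,ds\le6\lambda.
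\end{equation}

{\bf 3. Resolvents.} Take the generator $A=L+\lambda I$ and $t_j=K^{j-J}/\lambda$. Since $L(x,x)\le2\max_e\ell_e^{-2}$, we can fix $J$, independently of $w$, so that $t_0A(x,x)\le\frac12$ for all $x$. Put
\[
\gamma_j=\int_0^\infty e^{-s/t_j}\tilde g_s\,ds\qquad(0\le j\le J+1).
\]
These vectors are strictly positive and increase with $j$, and $\gamma_J\ge\frac12$. We have
\[
R_j=\frac1{t_j}\int_0^\infty e^{-s/t_j}e^{-\lambda s}P_s\,ds,\qquad
I-R_j=\int_0^\infty e^{-s/t_j}e^{-\lambda s}(L+\lambda I)P_s\,ds.
\]
By the second formula and \eqref{E:Speed}, $|(I-R_j)\psi|\le\gamma_j$ whenever $\|\psi\|_{\bl}\le1$. Therefore
\begin{equation}\label{E:Move}
\|f(I-R_j)\|_\Gamma\le|f|\gamma_j.
\end{equation}
Next, $\sum_{i\in V\cup E}w_i|a_iu_s^v|\le\mu(v)(1+g_s(v))$. As $\lambda\ge1$, the first formula gives
\begin{equation}\label{E:Grad}
\sum_{i\in V\cup E}w_i|(a_iR_j)(v)|\le\frac{\mu(v)\gamma_j(v)}{t_j}.
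\end{equation}
Finally, by the Cauchy--Schwarz inequality,
\[
\|\gamma_j\|_\mu^2\le\sqrt{\pi t_j}\int_0^\infty s^{1/2}e^{-s/t_j}\|\tilde g_s\|_\mu^2\,ds.
\]
The sums $\sum_j(s/t_j)^{1/2}e^{-s/t_j}$ are bounded by an absolute constant, because the $t_j$ form a geometric progression with ratio $K$. Thus \eqref{E:Energy} implies
\begin{equation}\label{E:Gamma}
\sum_{j=0}^{J+1}\frac{\|\gamma_j\|_\mu^2}{t_j}\le C\lambda.
\end{equation}

{\bf 4. The weights.} We regularize the $\gamma_j$ by an iteration of Rubio de Francia type. Let $R_j'=(I+t_jA/\eta)^{-1}$. This is a contraction of $L_2(\mu)$, and the integral formula for resolvents shows that $R_j'\ge\eta R_j$. Consider the linear system
\begin{equation}\label{E:System}
r_j=R_j'\gamma_{j+1}+\eta^{-2}R_j'r_{j-1}+(\eta K)^{-1}r_{j+1}\qquad(0\le j\le J),
\end{equation}
where $r_{-1}=r_{J+1}=0$. The last two terms define a positivity preserving operator on sequences $(r_j)$. With respect to the norm $(\sum_j\|r_j\|_\mu^2/t_j)^{1/2}$, this operator has norm at most
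\[
\eta^{-2}K^{-1/2}+\eta^{-1}K^{-1/2}=\eta+\eta^2<\tfrac12.
\]
So \eqref{E:System} has a unique solution, which is strictly positive. By \eqref{E:Gamma} it satisfies
\begin{equation}\label{E:Weights}
\sum_{j=0}^J\frac{\|r_j\|_\mu^2}{t_j}\le C\lambda.
\end{equation}

Conditions (W2) and (W3), as well as the inequality
\begin{equation}\label{E:Dom}
R_j\gamma_{j+1}\le\eta^{-1}r_j,
\end{equation}
follow by dropping nonnegative terms in \eqref{E:System}. Condition (W1) says that $(I+t_jA/\eta)r_j\ge0$. It follows by downward induction on $j$: apply $I+t_jA/\eta$ to \eqref{E:System}, and note that (W1) for $j+1$ gives $(I+t_jA/\eta)r_{j+1}\ge(1-K^{-1})r_{j+1}$.

We have thus defined a multiscale norm $\|\cdot\|_{*,w}$. The $\gamma_j$ depend continuously on $w$ by dominated convergence, since $g_s\le2\max_e\ell_e^{-1}$. Hence the $r_j$ and the norm also depend continuously on $w$.
\medskip

{\bf 5. The two estimates.} By \eqref{E:Grad}, \eqref{E:Gamma}, \eqref{E:Weights}, and the Cauchy--Schwarz inequality,
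\[
\sum_iw_i\|a_i\|_{*,w}\le\sum_{j=0}^J\frac{\langle\gamma_j,r_j\rangle}{t_j}\le C_0\lambda.
\]

For the other estimate, write
\begin{equation}\label{E:Repr}
I=(I+R_0)(I-R_0)+\sum_{j=1}^J(R_{j-1}^2-R_j^2)+R_J^2.
\end{equation}
The resolvent identity $R_{j-1}-R_j=(t_j-t_{j-1})AR_{j-1}R_j$ gives
\[
R_{j-1}^2-R_j^2=(1-K^{-1})R_{j-1}^2(I-R_j)+(K-1)R_j^2(I-R_{j-1}).
\]
For $i\le j+1$, inequalities \eqref{E:Move} and \eqref{E:Dom} yield
\[
\|fR_j^2(I-R_i)\|_\Gamma\le|fR_j|R_j\gamma_{j+1}\le\eta^{-1}\|fR_j\|_j.
\]
This takes care of the sum in \eqref{E:Repr}. For the last term we use $\|\1_x\|_\Gamma\le1\le2\gamma_J(x)$ and \eqref{E:Dom}, which give $\|fR_J^2\|_\Gamma\le2\eta^{-1}\|fR_J\|_J$. For the first term, note that $R_0(x,x)\ge(1+t_0A(x,x))^{-1}\ge\frac12$, so that $\gamma_0\le2R_0\gamma_1\le2\eta^{-1}r_0$. By \eqref{E:Move} and \eqref{E:Basic},
\[
\|f(I+R_0)(I-R_0)\|_\Gamma\le2\eta^{-1}\big(\|f\|_0+\|fR_0\|_0\big)\le8\eta^{-1}\|fR_0\|_0.
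\]
Adding these bounds, we get $\|f\|_\Gamma\le C\|f\|_{*,w}$.
\end{proof}

\section{Proof of Lemma \ref{L:Stable}}\label{S:Stable}

The idea is to move mass to smaller and smaller sets $S_j$ along the random walk generated by $A$. Mass located in a certain subset $F_j\subset S_j$ stays in place at step $j$. Each point of $S_j\setminus F_j$ costs one extra coordinate, and these coordinates are paid for by the points removed at that step.

For $S\subset V$, let $G_S$ be the inverse of the principal submatrix of $A$ indexed by $S^c=V\setminus S$, extended by zeros to a $V\times V$ matrix. Put $H_S=I-G_SA$. These are the Green matrix and the hitting matrix of $S$. With the points of $S$ listed first,
\[
G_S=\begin{pmatrix}0&0\\0&A_{S^cS^c}^{-1}\end{pmatrix}\ge0,\qquad
H_S=\begin{pmatrix}I&0\\-A_{S^cS^c}^{-1}A_{S^cS}&0\end{pmatrix}\ge0.
\]
We need four of their properties.
\begin{itemize}
\item[(H1)] If $S'\subset S$, then $H_SH_{S'}=H_{S'}$. Indeed, the rows of $AH_{S'}$ outside $S'$ vanish, so $G_SAH_{S'}=0$.
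\item[(H2)] If $r\ge0$, then $u=G_Sr$ vanishes on $S$ and $Au\le r$. Indeed, $Au=r$ on $S^c$ and $Au\le0$ on $S$.
\item[(H3)] $I-R_jH_S=R_j(t_jI+G_S)A$. This follows from $I-R_j=t_jR_jA$.
\item[(H4)] If $G_Sr_j\le40t_jr_j$, then $H_Sr_j\le(1+40\eta)r_j$. This follows from (W1).
\end{itemize}

\begin{lemma}\label{L:Sets}
There are sets $V=S_0\supset S_1\supset\dots\supset S_J$ and $F_j\subset S_j$, $1\le j\le J$, such that for $1\le j\le J$:
\begin{itemize}
\item[\rm(a)] $G_{S_j}r_j\le40t_jr_j$;
\item[\rm(b)] $r_{j-1}\le\frac12r_j$ on $S_j$;
\item[\rm(c)] $(R_jH_{S_j})(x,x)\ge\frac34$ for $x\in F_j$;
\item[\rm(d)] $|S_j\setminus F_j|\le63|S_{j-1}\setminus S_j|$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition (a) holds for $j=0$, since $G_V=0$. Suppose that $S_{j-1}$ has been constructed, and write
\[
t=t_j,\qquad r=r_j,\qquad W=R_jH_{S_{j-1}},\qquad Y=R_j(tI+G_{S_{j-1}}).
\]
By (H3), $W=I-YA$. By (W2) and the induction hypothesis, $G_{S_{j-1}}r\le40\eta\,t\,r_{j-1}$. Hence (W3) and \eqref{E:Basic} give
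\[
Yr\le\big((1-\eta)^{-1}+40\eta^2\big)tr\le2tr.
\]
By (W1), $Wr\le(1+2\eta)r\le2r$. By (H4) and (W3), $Wr_{j-1}\le2\eta r$.

Define
\[
B=\{x\in S_{j-1}:r(x)<2r_{j-1}(x)\},\qquad F_j=\{x\in S_{j-1}:W(x,x)\ge\tfrac34\}.
\]
Let $\1_Br$ denote the pointwise product. Then
\begin{equation}\label{E:B}
W(\1_Br)\le2Wr_{j-1}\le4\eta r.
\end{equation}
In particular, $B\cap F_j=\emptyset$. Put $U=S_{j-1}\setminus(B\cup F_j)$.

We claim that there is $T\subset U$ such that
\begin{equation}\label{E:T}
|T|\ge|U|/64,\qquad W(\1_Tr)\le\tfrac78r\quad\text{on }T.
\end{equation}
This is the standard random selection of a diagonally dominant submatrix (compare \cite{KLPSS16}). Select each point of $U$ independently with probability $\frac1{32}$. Given that $x$ is selected, the sum of $W(x,y)r(y)$ over the selected $y\ne x$ has expectation at most $r(x)/16$. So it is at most $r(x)/8$ with probability at least $\frac12$. Let $T$ consist of the selected points for which this happens. The expectation of $|T|$ is at least $|U|/64$, and $W(x,x)<\frac34$ on $U$. The claim follows.

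Set $S_j=S_{j-1}\setminus(B\cup T)$. Then (b) is clear, and (d) holds because $S_j\setminus F_j=U\setminus T$. By (H1), $R_jH_{S_j}=WH_{S_j}$. Since $H_{S_j}(x,x)=1$ for $x\in S_j$, this gives (c).

To prove (a), let $u=G_{S_j}r$. The columns of $W$ outside $S_{j-1}$ vanish, so (H2) gives
\[
u=Wu+YAu\le W(\1_Bu)+W(\1_Tu)+2tr.
\]
Let $\alpha=\max_Vu/(tr)$ and $\beta=\max_Tu/(tr)$, with $\beta=0$ if $T$ is empty. By \eqref{E:B}, \eqref{E:T}, and $Wr\le2r$,
\[
\beta\le4\eta\alpha+\tfrac78\beta+2,\qquad\alpha\le4\eta\alpha+2\beta+2.
\]
Thus $\alpha\le68\eta\alpha+34$, and so $\alpha\le40$.
\end{proof}

It follows from (b) and \eqref{E:Basic} that, for $0\le j\le J$ and $f$ supported on $S_j$,
\begin{equation}\label{E:Fine}
\|f\|_i\le2^{i-j}\|f\|_j\quad(i\le j),\qquad\qquad\sum_{i=0}^j\|fR_i\|_i\le4\|f\|_j.
\end{equation}

\begin{lemma}\label{L:Q}
For $1\le j\le J$ there is a matrix $Q_j$ such that $fQ_j$ is supported on $S_j$ for every $f$, $fQ_j=f$ for $f$ supported on $F_j$, and
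\begin{align}
\|fQ_j\|_j&\le42\,\|fR_j\|_j,\label{E:Q1}\\
\|f(I-Q_j)R_i\|_i&\le2100\,\eta^{i-j}\|fR_j\|_j\qquad(j\le i\le J).\label{E:Q2}
\end{align}
\end{lemma}

\begin{proof}
Let $W_j=R_jH_{S_j}$. By (H4) and \eqref{E:Basic}, $W_jr_j\le\frac54r_j$. Let $W'$ be the principal submatrix of $W_j$ indexed by $F_j$. By (c), for $x\in F_j$,
\[
\sum_{y\in F_j}|(I-W')(x,y)|\,r_j(y)\le\Big(|1-W'(x,x)|+\tfrac54-W'(x,x)\Big)r_j(x)\le\tfrac34r_j(x).
\]
So $W'$ is invertible, and its inverse has norm at most $4$ with respect to $\|\cdot\|_j$. Let $Z$ be this inverse extended by zeros, and put
\[
\Pi=W_jZ,\qquad Q_j=\Pi+(I-\Pi)W_j.
\]
The map $f\mapsto f\Pi$ is a projection onto the vectors supported on $F_j$. The first two assertions follow.

Let $b=\|fR_j\|_j$. We obtain successively
\[
\|fW_j\|_j\le2b,\quad\|f\Pi\|_j\le8b,\quad\|f(I-\Pi)R_j\|_j\le17b,\quad\|fQ_j\|_j\le8b+34b.
\]
This proves \eqref{E:Q1}. Since $I-Q_j=(I-\Pi)(I-W_j)$, property (H3) gives
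\[
f(I-Q_j)=t_j\,yA,\qquad\text{where }\ y=f(I-\Pi)R_j(I+G_{S_j}/t_j).
\]
By (a), $\|y\|_j\le17\cdot41\,b\le700b$. For $i\ge j$ we use $t_iAR_i=I-R_i$, \eqref{E:Basic}, and (W2) to get
\[
\|f(I-Q_j)R_i\|_i=K^{j-i}\|y(I-R_i)\|_i\le3K^{j-i}\|y\|_i\le3\eta^{i-j}\|y\|_j.
\]
This proves \eqref{E:Q2}.
\end{proof}

We now construct the isomorphism. Let $p=\sum_{j=1}^J|S_j\setminus F_j|$. By (d), $p\le63|V|$. The space $(\R^V,\|\cdot\|_*)\oplus_1\ell_1^p$ is isometric to the space of tuples $(z,h_1,\dots,h_J)$, where $z\in\R^V$ and $h_j$ is supported on $S_j\setminus F_j$, with the norm
\[
\|z\|_*+\sum_{j=1}^J\|h_j\|_j.
\]
Given such a tuple, define
\[
f_0=z-\sum_{j=1}^Jh_j,\qquad f_j=f_{j-1}Q_j+h_j\quad(1\le j\le J).
\]
Each $f_j$ is supported on $S_j$. For $0\le j\le J$, let $c_j$ be the restriction of $f_j$ to $S_j\setminus F_{j+1}$, where $F_{J+1}=\emptyset$. The tuple $(c_0,\dots,c_J)$ has
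\[
\sum_{j=0}^J\big(|S_j|-|F_{j+1}|\big)=|V|+p
\]
coordinates and depends linearly on $(z,h_1,\dots,h_J)$. Since the dimensions agree, it remains to show that
\begin{equation}\label{E:Iso}
C^{-1}\sum_{j=0}^J\|c_j\|_j\le\|z\|_*+\sum_{j=1}^J\|h_j\|_j\le C\sum_{j=0}^J\|c_j\|_j.
\end{equation}
We shall use the following identity, which holds by induction on $j$:
\begin{equation}\label{E:Tele}
z=f_j+\sum_{i=1}^jf_{i-1}(I-Q_i)+\sum_{i=j+1}^Jh_i\qquad(0\le j\le J).
\end{equation}

{\it The left inequality in \eqref{E:Iso}.} Put $b_j=\|f_{j-1}R_j\|_j$ for $1\le j\le J$. By \eqref{E:Tele} for $j-1$ and \eqref{E:Q2},
\[
b_j\le\|zR_j\|_j+2100\sum_{i=1}^{j-1}\eta^{j-i}b_i+\sum_{i=j}^J\|h_iR_j\|_j.
\]
Sum over $j$, and use \eqref{E:Fine} and $2100\,\eta/(1-\eta)<\frac12$. This gives
\[
\frac12\sum_{j=1}^Jb_j\le\|z\|_*+4\sum_{i=1}^J\|h_i\|_i.
\]
For $j\ge1$, \eqref{E:Q1} gives $\|c_j\|_j\le\|f_j\|_j\le42b_j+\|h_j\|_j$. Also, by \eqref{E:Basic} and \eqref{E:Fine}, $\|c_0\|_0\le3\|z\|_*+\sum_i\|h_i\|_i$. The inequality follows.
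\medskip

{\it The right inequality in \eqref{E:Iso}.} The vector $f_{j-1}-c_{j-1}$ is supported on $F_j$, so it is fixed by $Q_j$. Since $f_J=c_J$, identity \eqref{E:Tele} for $j=J$ becomes
\[
z=c_J+\sum_{j=1}^Jy_j,\qquad y_j=c_{j-1}(I-Q_j).
\]
By \eqref{E:Fine}, $\|c_J\|_*\le4\|c_J\|_J$. By \eqref{E:Basic} and (W2), $\|c_{j-1}R_j\|_j\le2K\|c_{j-1}\|_{j-1}$. Lemma \ref{L:Q} therefore gives
\begin{equation}\label{E:Coarse}
\|c_{j-1}Q_j\|_j+\sum_{i=j}^J\|y_jR_i\|_i\le C\|c_{j-1}\|_{j-1}.
\end{equation}
The vector $y_j$ is supported on $S_{j-1}$, and $c_{j-1}Q_j$ is supported on $S_j$. So \eqref{E:Fine} gives
\[
\sum_{i=0}^{j-1}\|y_jR_i\|_i\le4\|y_j\|_{j-1}\le4\|c_{j-1}\|_{j-1}+4\|c_{j-1}Q_j\|_j.
\]
Thus $\|y_j\|_*\le C\|c_{j-1}\|_{j-1}$, and $\|z\|_*\le C\sum_j\|c_j\|_j$.

Finally, the definition of $f_j$ can be rewritten as
\[
(f_{j-1}-c_{j-1})+h_j=f_j-c_{j-1}Q_j.
\]
The two summands on the left have disjoint supports. By (b),
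\[
\|f_{j-1}-c_{j-1}\|_j\ge\|f_{j-1}\|_{j-1}-\|c_{j-1}\|_{j-1}.
\]
Together with \eqref{E:Coarse}, this yields
\[
\|h_j\|_j\le\|f_j\|_j-\|f_{j-1}\|_{j-1}+C\|c_{j-1}\|_{j-1}.
\]
These inequalities telescope. As $f_J=c_J$, we get $\sum_j\|h_j\|_j\le C\sum_j\|c_j\|_j$. This proves \eqref{E:Iso} and Lemma \ref{L:Stable}.\qed

\section{Spaces $\tc(M)$ without large copies of $\ell_1^n$}\label{S:Lower}

The two examples below prove the lower estimate in Theorem \ref{T:Main}. Neither of them uses complementability. As before, $N/2<n<N$ and $m=N-n$.

For the first example we need a result of Linial, London, and Rabinovich \cite{LLR95}: there is $c_0>0$ such that, for each $k\ge2$, some metric space $M_0$ with $k$ points requires distortion at least $c_0\log k$ in every embedding into $\ell_1$.

\begin{example}[Logarithmic lower estimate]
Suppose that $N/m\ge16$. Let $k=\lfloor\sqrt{N/m}\rfloor$ and $q=(m-1)(k-1)+1$. Glue $q$ copies of $M_0$ at a common base point, measuring distances between different copies through that point. The resulting space has $q(k-1)+1\le mk^2\le N$ points. Let $M$ be any metric space with $N$ points containing it. Then every $n$-dimensional subspace $Y$ of $\tc(M)$ contains an isometric copy of $\tc(M_0)$.
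\end{example}

For $f\in\tc(M_0)$, let $f^{(i)}$ be the same transportation problem on the $i$-th copy. For $\xi\in\R^q$, put $U_\xi f=\sum_i\xi_if^{(i)}$. Any $1$-Lipschitz functions on the copies which vanish at the base point combine into a $1$-Lipschitz function on their union. By duality,
\[
\|U_\xi f\|_{\tc}=\Big(\sum_i|\xi_i|\Big)\|f\|_{\tc}.
\]
The subspace $Y$ has codimension $m-1$, and $\tc(M_0)$ has dimension $k-1$. So the condition $U_\xi(\tc(M_0))\subset Y$ amounts to $(m-1)(k-1)<q$ homogeneous linear equations in $\xi$. It therefore has a solution with $\sum_i|\xi_i|=1$, which proves the assertion.

Since $\tc(M_0)$ contains $M_0$ isometrically and $k\ge(N/m)^{1/4}$, we get
\[
d_{BM}(Y,\ell_1^n)\ge c_0\log k\ge\frac{c_0}4\log\frac Nm.
\]
If $N/m<16$, the estimate $d_{BM}(Y,\ell_1^n)\ge c\log(N/m)$ is trivial for $c\le1/\log16$.
\medskip

The second example shows that $\cD(N,n)$ jumps away from $1$ as soon as $n$ exceeds $N/2$.

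\begin{example}[Jump at half of the dimension]
Let $M$ have $N$ points, with all nonzero distances equal to $2$. Then every $n$-dimensional subspace $Y$ of $\tc(M)$ satisfies $d_{BM}(Y,\ell_1^n)\ge2/\sqrt3$.
\end{example}

Here $\tc(M)$ is the hyperplane of zero-sum vectors in $\ell_1^N$. Suppose that $f_1,\dots,f_n\in Y$ have norm at most $1$ and that $\|\sum_i\alpha_if_i\|\ge D^{-1}\sum_i|\alpha_i|$ for all scalars $\alpha_i$. We follow an argument of Dor \cite{Dor75}. If $\alpha_i\ge0$ and $\sum_i\alpha_i=1$, then averaging over signs and the Cauchy--Schwarz inequality give
\[
D^{-1}\le\sum_x\Big(\sum_i\alpha_i^2f_i(x)^2\Big)^{1/2}\le\Big(\sum_x\max_i\alpha_i|f_i(x)|\Big)^{1/2}.
\]
By the minimax theorem, there are functions $\varphi_i\ge0$ on $M$ with $\sum_i\varphi_i\le1$ and
\[
\sum_x\varphi_i(x)|f_i(x)|\ge D^{-2}\qquad(1\le i\le n).
\]
The sets $\{\varphi_i>\frac12\}$ are disjoint and $n>N/2$, so one of them has at most one point. Also $|f_i|\le\frac12$ everywhere, because $f_i$ has zero sum. For that index $i$ we obtain $D^{-2}\le\frac12+\frac12\cdot\frac12=\frac34$. This completes the proof of Theorem \ref{T:Main}.

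\end{document}
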